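\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\bL}{\mathbf L}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bM}{\mathbf M}
\newcommand{\cC}{\mathcal C}
\newcommand{\FO}{{\rm FO}}
\newcommand{\dn}{\,{\rm d}\nu}

\title[Approximations of Forests and Bounded Tree-Width]{Approximations of Forests and of Structures with Bounded Tree-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study which modelings are first-order limits of finite structures. Ne\v set\v ril and Ossona de Mendez answered this for mappings and left the acyclic case open. We prove that an acyclic modeling, with no restriction on degrees or diameter, is such a limit if and only if it is atomless, has the finite model property and satisfies the finitary mass transport principle.

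We also characterize the limits of every class of bounded tree-width that is definable in monadic second-order logic. One more condition appears, and it is automatic for mappings. Two examples show that the first theorem fails at tree-width two and that the second does not extend to any minor-closed class of unbounded tree-width.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \emph{approximation problem} starts from an infinite structure carrying a probability measure. It asks for finite structures that satisfy the same sentences up to a given quantifier rank, and in which formulas hold with almost the same probabilities. No general answer can be expected. Finite satisfiability is undecidable, and the Aldous--Lyons conjecture \cite{AL}, according to which mass transport is the only obstruction to local approximation, has been refuted \cite{BCLV,BCV}. One therefore looks for classes in which the evident necessary conditions are sufficient.

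We use the framework of structural limits \cite{unified}. Signatures are finite and consist of unary and binary relation symbols, a function being represented by its graph. Graph-theoretic terms refer to the Gaifman graph. The tree-width of an infinite structure is the supremum of the tree-widths of its finite subgraphs.

A \emph{modeling} $\bL$ is a structure on a standard Borel space $L$ with a probability measure $\nu$, in which every definable set is Borel. The \emph{Stone pairing} $\langle\phi,\bL\rangle$ is the probability that $\phi$ holds when its free variables are sampled independently from $\nu$. Finite structures carry the uniform measure. If $|A_n|\to\infty$ and $\langle\phi,\bA_n\rangle\to\langle\phi,\bL\rangle$ for every first-order formula $\phi$, then $\bL$ is the \emph{$\FO$-limit} of the finite structures $\bA_n$. Asking this only for local formulas, or only for sentences, defines \emph{local} and \emph{elementary} limits.

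Modeling limits are known to exist for trees \cite{trees}, for mappings \cite{HNO}, for graphs of bounded tree-width \cite{GKM} and for monadically stable classes \cite{BNO}. Much less is known in the inverse direction. Our starting point is the following theorem of Ne\v set\v ril and Ossona de Mendez.

\begin{theorem}[\cite{maps}]\label{thm:old}
A mapping modeling that is atomless, has the finite model property and satisfies the finitary mass transport principle is an $\FO$-limit of finite mappings.
\end{theorem}

We use these notions in the following form.
\begin{enumerate}[(i)]
\item $\bL$ is \emph{atomless} if every vertex has measure zero.
\item $\bL$ has the \emph{finite model property} (\emph{in a class $\cC$}) if every sentence true in $\bL$ has a finite model (in $\cC$).
\item For a set $R$ of ordered pairs, let $d_R^+(v)$ and $d_R^-(v)$ be the out-degree and in-degree of $v$ in $R$. The \emph{finitary mass transport principle} (FMTP) says that
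\begin{equation}\label{eq:fmtp}
\int d_R^+\dn\le\int d_R^-\dn
\end{equation}
for every set $R$ of pairs of adjacent vertices that is definable with parameters and has bounded in-degrees. Remark~\ref{rem:fmtp} compares this with the earlier formulations.
\end{enumerate}

In \cite{maps} the inverse problem for acyclic modelings is left open. It had been solved for bounded diameter \cite{unified} and for bounded degree \cite{Elek}. Our first theorem solves it in general.

\begin{theorem}\label{thm:acyclic}
An acyclic modeling is an $\FO$-limit of finite structures if and only if it is atomless, has the finite model property and satisfies the FMTP.
\end{theorem}

These finite structures have large girth, but they need not be forests. To approximate inside a class of bounded tree-width, one more condition is needed.

Let $\partial U$ be the set of vertices outside $U$ with a neighbor in $U$. A \emph{copy} of a finite connected set $K$ is a component $K'$ of $\bL-\partial K$ such that some isomorphism from $K\cup\partial K$ to $K'\cup\partial K$ fixes $\partial K$ pointwise. A \emph{hub} is a vertex of infinite degree. A \emph{cluster} is a component of the graph that remains when the hubs are deleted, and $K_x$ denotes the cluster of $x$.

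\begin{definition}
A modeling is \emph{thin} if almost every vertex $x$ has finite degree and satisfies one of the following:
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} $K_x$ is finite and has infinitely many copies;
\item\label{T2} $K_x$ is infinite and is the union of an increasing sequence of finite sets $U_i$ with $\sup_i|\partial U_i|<\infty$.
\end{enumerate}
\end{definition}

A class is \emph{MSO-definable} if it consists of the finite models of a monadic second-order sentence.

\begin{theorem}\label{thm:tw}
Let $\cC$ be an MSO-definable class of bounded tree-width. For a modeling $\bL$ the following are equivalent:
\begin{enumerate}
\item\label{c1} $\bL$ is an $\FO$-limit of structures in $\cC$;
\item\label{c2} $\bL$ is a local limit of one sequence in $\cC$ and an elementary limit of another;
\item\label{c3} $\bL$ is atomless and thin, satisfies the FMTP, and has the finite model property in $\cC$.
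\end{enumerate}
\end{theorem}

This applies to forests, trees, outerplanar graphs and graphs of tree-width at most $k$. It is thus a converse to the existence theorem of Grzesik, Kr\'al' and Mohr \cite{GKM}. For mappings, thinness follows from the other conditions.

\begin{corollary}\label{cor:maps}
Let $\cC$ be an MSO-definable class of mappings. A mapping modeling is an $\FO$-limit of structures in $\cC$ if and only if it is atomless, satisfies the FMTP, and has the finite model property in $\cC$.
\end{corollary}

The class of all finite mappings gives Theorem~\ref{thm:old}. The class of connected mappings with a fixed point gives a positive answer, under the first two of these necessary conditions, to the question of \cite{trees,maps} on approximation by finite rooted trees.

One might hope that the three conditions of Theorem~\ref{thm:acyclic} suffice for all modelings of finite tree-width, or that Theorem~\ref{thm:tw} has a planar version. Both statements are false.

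\begin{theorem}\label{thm:neg}
There are modelings of each of the following kinds that are not $\FO$-limits of any finite structures:
\begin{enumerate}[(a)]
\item an atomless modeling of tree-width $2$ with the finite model property, which satisfies \eqref{eq:fmtp} for every definable relation $R\subseteq L^2$ with bounded in-degrees;
\item a modeling of maximum degree $4$ that is both a local limit and an elementary limit of finite planar structures.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:minor}
Let $\mathcal G$ be a minor-closed class of finite graphs. Conditions \eqref{c1} and \eqref{c2} are equivalent, in every signature, for the structures with Gaifman graph in $\mathcal G$ if and only if $\mathcal G$ has bounded tree-width.
\end{corollary}

The proof of Theorem~\ref{thm:acyclic} goes as follows:
\begin{enumerate}
\item delete finitely many vertices, so that most of the measure lies in components without algebraic vertices;
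\item describe the local structure by a finite linear system, in which finitely many hubs may absorb any number of edges;
\item obtain one solution from the measure, and a strictly positive one from the finite model property;
\item realize a mixture of the two by a graph of large girth, and attach many copies of it to one finite model.
\end{enumerate}
The main difficulty is that a typical vertex may have many neighbors of measure zero. They cannot all be taken from one fixed finite model without creating short cycles. The strictly positive solution supplies linearly many of them.

For Theorem~\ref{thm:tw} we find arbitrarily large finite subsets of $\bL$ that imitate $\nu$ and have bounded boundary. We then insert them into one fixed finite model.

Several ideas come from earlier work. Deleting heavy vertices and merging an elementary approximation with a large local one are the strategy of \cite{trees,maps}. Linear equations and the gluing of half-edges underlie the approximation of locally finite trees in \cite{Bowen,Elek,EL,BLS}. Finite models of forests of infinite degree are studied in \cite{GR}. Lemmas~\ref{lem:cut} and~\ref{lem:replace} adapt the decomposition into protrusions and their replacement from \cite{meta}.

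\section{Preliminaries}

\subsection{Facts from Finite Model Theory}

A formula is \emph{local} if its truth value depends only on the balls of some fixed radius around its free variables. The \emph{label} of an ordered pair of adjacent vertices is its atomic type.

\begin{fact}[locality \cite{Gaifman,Mak}]\label{f:gaifman}
For every finite set $\Phi$ of formulas in $x_1,\dots,x_p$ there are an integer $r$ and a finite set $\Psi$ of first-order properties of rooted balls of radius $r$ such that the following holds. If $v_1,\dots,v_p$ are pairwise at distance more than $r$, then the truth value of $\phi(\bar v)$, for $\phi\in\Phi$, is determined by the properties in $\Psi$ of each $v_i$ and by the truth values of the \emph{basic sentences}
\[
\text{``some $j$ vertices with property $\psi$ are pairwise at distance more than $d$'',}
\]
where $\psi\in\Psi$ and $j,d\le r$. Moreover, in a fixed structure every formula with free variables is equivalent to a local one.
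\end{fact}

In particular, the disjoint union of $\bA$ and $\bB$ is elementarily equivalent to $\bA$ if each local property of a vertex of $\bB$ is shared by arbitrarily many vertices of $\bA$ that are arbitrarily far apart.

\begin{fact}[composition \cite{Mak}]\label{f:comp}
Let $\bA$ and $\bB$ meet exactly in a tuple $\bar b$ and agree on it. The first-order (resp.\ monadic second-order) theory of rank $q$ of their union is determined by those of $(\bA,\bar b)$ and $(\bB,\bar b)$. Further vertices of $\bA$ or $\bB$ may be named.
\end{fact}

\begin{fact}[\cite{AA}]\label{f:vc}
For every formula $\phi(x,\bar z)$ and every $k$, the family of sets defined by $\phi(x,\bar c)$, as $\bar c$ varies, has bounded VC-dimension over all finite or infinite structures of tree-width at most $k$.
\end{fact}

The finite model property survives the naming of finitely many vertices, since the names can be quantified existentially. We also use that every finite multigraph has finite covers of arbitrarily large girth, because free groups are residually finite.

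\subsection{The Finitary Mass Transport Principle}

\begin{remark}\label{rem:fmtp}
For a mapping $f$, the principle in the introduction of \cite{maps} states that $\nu(S\cap f^{-1}(Y))=j\nu(Y)$ if every vertex of $Y$ has exactly $j$ preimages in $S$, with an inequality if it has more. Here $S$ and $Y$ are Borel. This implies \eqref{eq:fmtp}: split $R$ into pairs $(v,f(v))$ and pairs $(f(v),v)$, and sum over $j$.

For vertex-colored graphs, the \emph{strong} principle of \cite{trees,GKM} states that $a\nu(S)\le b\nu(T)$ if each vertex of $S$ has at least $a$ neighbors in $T$ and each vertex of $T$ has at most $b$ neighbors in $S$. It may replace the FMTP in the sufficiency parts of Theorems~\ref{thm:acyclic} and~\ref{thm:tw}. Indeed, those proofs use \eqref{eq:fmtp} only when $R$ consists of all edges from one set to another, or joins vertices of bounded degree. The vertices of infinite out-degree then form a null set. The rest of $R$ is a countable disjoint union of Borel induced matchings, to which the strong principle applies with $a=b=1$.
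\end{remark}

A limit is atomless because $\langle x_1=x_2,\bA_n\rangle\to0$, and an elementary limit has the finite model property. The necessity of the FMTP needs an argument, because of the parameters.

\begin{lemma}\label{lem:nec}
Let $\bL$ have finite tree-width. Suppose that $\bL$ is the $\FO$-limit of $(\bA_n)$, or that it is the local limit of a sequence $(\bA_n)$ of bounded tree-width. Then $\bL$ satisfies the FMTP.
\end{lemma}
\begin{proof}
Suppose that $R$, with in-degrees at most $b$, violates \eqref{eq:fmtp}. Let $\bar c$ list those parameters of $R$ whose components have positive measure. The components of the other parameters are null. By Facts~\ref{f:gaifman} and~\ref{f:comp}, outside these null components $R$ is defined by a local formula $\phi(x,y,\bar c)$.

In any structure, let $R(\bar z)$ consist of the adjacent pairs satisfying $\phi(x,y,\bar z)$, keeping only those whose head is the head of at most $b$ such pairs. Put
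\[
g(v,\bar z)=d^-_{R(\bar z)}(v)-\min\bigl(D,d^+_{R(\bar z)}(v)\bigr).
\]
The function $g$ has finitely many values, and its level sets are defined by local formulas. In a finite structure $\sum_v g(v,\bar z)\ge0$ for every $\bar z$. In $\bL$, for large $D$, we have $\int g(v,\bar c)\dn=-3\delta<0$.

Choose $\rho$ so that the ball of radius $\rho$ around each $c_i$ has positive measure. Let $\theta_m(x_1,\dots,x_m)$ be the local formula stating that $\frac1m\sum_i g(x_i,\bar z)<-2\delta$ for some $\bar z$ whose entries are within distance $\rho$ of $\{x_1,\dots,x_m\}$. By the law of large numbers, $\langle\theta_m,\bL\rangle\to1$.

For large $n$, the level sets of $g(\cdot,\bar z)$ have bounded VC-dimension in $\bA_n$. This follows from Fact~\ref{f:vc}, applied in the first case to $\bL$, where the bound is expressed by a sentence. By the uniform law of large numbers \cite{VC}, $\limsup_n\langle\theta_m,\bA_n\rangle\to0$ as $m\to\infty$. This is a contradiction.
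\end{proof}

\section{Approximation of Acyclic Modelings}

In this section we prove Theorem~\ref{thm:acyclic}. Necessity has just been shown. Let $\bL$ satisfy the three conditions. Fix $0<\epsilon<1$ and a finite set $\Phi$ of formulas in $x_1,\dots,x_p$, with $p\ge1$. It suffices to construct arbitrarily large finite structures in which the Stone pairing of each $\phi\in\Phi$ is within $3p^2\epsilon$ of $\langle\phi,\bL\rangle$.

\subsection{From $\bL$ to $\bL_1$: Removing heavy vertices}

A vertex is \emph{algebraic} if it lies in a finite set definable without parameters. For a finite set $S\subseteq L$, let $\bL_1$ be the structure induced on $L\setminus S$, expanded by the unary relations $\{v:E(c,v)\}$ and $\{v:E(v,c)\}$ for all $c\in S$ and all binary symbols $E$.

\begin{lemma}\label{lem:heavy}
The set $S$ can be chosen so that two random vertices lie in the same component of $\bL_1$ with probability less than $\epsilon$, and the union $X$ of the components of $\bL_1$ without algebraic vertices has measure more than $1-\epsilon$.
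\end{lemma}
\begin{proof}
Choose a countable set $H$ minimizing the probability that two random vertices lie in the same component of $\bL-H$. The minimum is attained, as countable unions are allowed.

Suppose that a component of $\bL-H$ has positive measure, and root it. Choose a vertex $v$ in it and $j\ge1$, with $j$ minimal, such that the set $W$ of descendants of $v$ at distance $j$ from $v$ has positive measure. The part of $W$ below any one child of $v$ is null, by minimality or because $\nu$ is atomless. So $v$ separates almost all pairs in $W$, contradicting the choice of $H$. Hence all components of $\bL-H$ are null.

Replace $H$ by its algebraic closure, which is countable. Now $H$ contains every path between two of its vertices, so each component of $\bL-H$ has at most one neighbor in $H$. Choose a finite $S\subseteq H$ such that the components with a neighbor in $H\setminus S$ have total measure less than $\epsilon$. The components of $\bL_1$ that meet $H$ then have total measure less than $\epsilon$. The others are null, and they contain no algebraic vertex.
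\end{proof}

The modeling $\bL_1$ is acyclic and inherits the three conditions. To any structure $\bA$ in its signature we can add $S$, joined as the new unary relations prescribe. This gives a structure $\bA^+$, and $\bL_1^+=\bL$. Each $\phi\in\Phi$ translates into a formula $\phi_1$ such that $\bA^+\models\phi(\bar v)$ if and only if $\bA\models\phi_1(\bar v)$, for all $\bar v$ in $A$. As $S$ is finite and null, it suffices to approximate the Stone pairings of the formulas $\phi_1$ in $\bL_1$. Let $r\ge1$ and $\Psi$ be given by Fact~\ref{f:gaifman} for these formulas.

\subsection{Types}

Let $q\ge1$ bound the quantifier ranks of the properties in $\Psi$, and put $D=q+1$. Let $t_0(v)$ be the atomic type of $v$. Let $t_{i+1}(v)$ record $t_i(v)$ and, for each label $e$ and each value $a$ of $t_i$, the number
\[
\min\bigl(D,\ |\{w:(v,w)\text{ has label }e,\ t_i(w)=a\}|\bigr).
\]
We call $t_{r+1}(v)$ the \emph{type} of $v$. There are finitely many types, and each is definable.

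\begin{lemma}\label{lem:types}
In structures without cycles of length at most $2r+1$, the value $t_r(v)$ determines which properties in $\Psi$ hold at $v$.
\end{lemma}
\begin{proof}
The balls of radius $r$ are trees. In the $q$-round Ehrenfeucht--Fra\"\i ss\'e game, Duplicator maintains an isomorphism between finite rooted subtrees that preserves $t_{r-i}$ at depth $i$. She extends it edge by edge along the path to Spoiler's vertex. When a child must be added to a vertex at depth $i$, at most $q$ neighbors of that vertex are already matched, and the matching preserves their labels and their values of $t_{r-i-1}$. As $D>q$, a suitable unused child exists.
\end{proof}

A type is \emph{free} if, for every $j$, it occurs at $j$ vertices of $\bL_1$ that are pairwise at distance more than $j$.

\begin{lemma}\label{lem:free}
There are a finite set $C_0$ of algebraic vertices and an integer $h$ such that every vertex whose type is not free is within distance $h$ of $C_0$. The set $C_0$ contains every path between two of its vertices. In particular, all vertices of $X$ have free types.
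\end{lemma}
\begin{proof}
The vertices of a non-free type are covered by finitely many balls. So they meet finitely many components, each in a set of bounded diameter. In a tree, at most two vertices minimize the maximum distance to such a set. These centers form a finite set definable without parameters. Take the centers for all non-free types, together with the paths between them.
\end{proof}

\subsection{Marking the branches}

Put $\ell=\max(h,r+1)$. In the components that meet $C_0$, the \emph{depth} of a vertex is its distance to $C_0$, and its \emph{children} are its neighbors of greater depth. A \emph{branch at $u$} consists of a child of $u$, called its root, and all descendants of that child.

To \emph{mark} a branch at $u$ means the following. Its vertices at distance $i$ from $u$, for $1\le i\le\ell$, are said to be \emph{marked at level $i$}. The edge from such a vertex to its parent receives the mark $(u,i,\uparrow)$, and the reverse edge receives the mark $(u,i,\downarrow)$.

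The \emph{class} of a directed edge $(v,w)$ consists of $t_r(v)$, the label, $t_r(w)$, and the mark if there is one. Reversing edges induces an involution $\kappa\mapsto\bar\kappa$ on classes. The \emph{star} $s$ of a vertex $v$ consists of $t_r(v)$ and the numbers
\[
s(\kappa)=\min\bigl(D,\text{ number of edges of class $\kappa$ leaving $v$}\bigr).
\]
The star determines the type.

The \emph{profile} of a branch at $u$ is the set of stars that its marked vertices would have if the branch were marked. For fixed $u$ there are finitely many profiles, each definable with parameters. A branch at $u$ is \emph{frequent} if infinitely many branches at $u$ have its profile. Only finitely many branches at $u$ are not frequent.

For $0\le j<h$, let $C_{j+1}$ consist of the roots of the non-frequent branches at the vertices of $C_j$. Put $C=C_0\cup\dots\cup C_h$, a finite set. We mark all frequent branches at the vertices of $C$. These branches are pairwise disjoint and disjoint from $C$, and the marks are definable with parameters in $C$. Let $\mathcal S$ be the finite set of stars of the vertices outside $C$. We record three properties.

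\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} Every unmarked vertex outside $C$ has a free type, and every free type $\tau$ is the type of exactly one unmarked star $s_\tau\in\mathcal S$. Indeed, every vertex outside $C$ of depth at most $h$ is marked, and a free type occurs far from $C$.
\item\label{P2} Every star in $\mathcal S$ occurs infinitely often. A star marked with $u$ occurs in infinitely many branches at $u$.
\item\label{P3} All but finitely many edges between $C$ and its complement have marks of level $1$. The exceptions lead to the non-frequent branches at $C_h$.
\end{enumerate}

\subsection{Two balanced weightings}

A \emph{weighting} consists of reals $x_s\ge0$ for $s\in\mathcal S$, and reals $y_{s,\kappa}\ge0$ for the pairs with $s(\kappa)=D$. The variables $y$ count the edges in excess of $D$. Put
\[
e(\kappa)=\sum_s s(\kappa)x_s+\sum_{s:\,s(\kappa)=D}y_{s,\kappa}.
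\]
The weighting is \emph{balanced} if $e(\kappa)=e(\bar\kappa)$ for every class $\kappa$ without a mark of level $1$.

Fix finite structures $\bM_n$, with named vertices $C$, that converge elementarily to $\bL_1$ with $C$ named.

\begin{lemma}\label{lem:pos}
There is a balanced weighting with $x_s>0$ for all $s\in\mathcal S$.
\end{lemma}
\begin{proof}
Define marks, classes and stars in $\bM_n$ by the formulas that define them in $\bL_1$. For large $n$, every vertex outside $C$ has its star in $\mathcal S$. Let $x_s$ count these vertices, and let $y_{s,\kappa}$ be their total excess over $D$. Then $e(\kappa)$ is the number of edges of class $\kappa$ with tail outside $C$.

By \ref{P3}, the integers $e(\kappa)-e(\bar\kappa)$ are bounded independently of $n$ for the classes without a mark of level $1$. By \ref{P2}, each $x_s$ tends to infinity. Pass to a subsequence on which these differences are constant, all variables are non-decreasing, and the $x_s$ are strictly increasing. The difference of two of its terms is the required weighting.
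\end{proof}

\begin{lemma}\label{lem:meas}
There is a balanced weighting in which $x_s=0$ for marked stars, and $x_{s_\tau}$ is the probability that a random vertex of $X$ has type $\tau$.
\end{lemma}
\begin{proof}
Define the $x_s$ as stated. For an unmarked class $\kappa$, let $\deg_\kappa(v)$ be the number of edges leaving $v$ that have class $\kappa$ when marks are ignored. Put
\[
a(\kappa)=\sum_s s(\kappa)x_s=\frac1{\nu(X)}\int_X\min(D,\deg_\kappa)\dn.
\]
We claim that $a(\kappa)\le a(\bar\kappa)$ if no free type $\tau$ has $s_\tau(\bar\kappa)=D$.

Enumerate the algebraic sets, that is, the finite sets definable without parameters. Let $X_j$ consist of the vertices at distance more than $j$ from the first $j$ of them. The sets $X_j$ are definable and decrease to $X$. Let $R_j$ consist of the edges $(v,w)$ of class $\kappa$, marks ignored, with $w\in X_j$ and $\deg_{\bar\kappa}(w)<D$. Every neighbor of a vertex of $X$ lies in $X$ and has a free type. So $R_j$ contains all edges of class $\kappa$ leaving $X$, and the FMTP gives
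\[
\int_X\min(D,\deg_\kappa)\dn\le\int d^+_{R_j}\dn\le\int d^-_{R_j}\dn\le\int_{X_j}\min(D,\deg_{\bar\kappa})\dn.
\]
Letting $j\to\infty$ proves the claim.

Whenever $a(\kappa)>a(\bar\kappa)$, we can therefore choose a free type $\tau$ with $s_\tau(\bar\kappa)=D$ and put $y_{s_\tau,\bar\kappa}=a(\kappa)-a(\bar\kappa)$. All other variables $y$ are set to zero.
\end{proof}

\subsection{Constructing $\bB$}

Add a small positive multiple of the weighting of Lemma~\ref{lem:pos} to that of Lemma~\ref{lem:meas}. The balanced weightings form a rational polyhedral cone, so we may perturb the sum to a rational point and then scale it. We obtain a balanced weighting by even integers in which all $x_s$ are positive. After normalization, $(x_s)$ is within total variation distance $\epsilon$ of the distribution in Lemma~\ref{lem:meas}.

For each $s$ take $x_s$ vertices, with the atomic type given by $s$ and with $s(\kappa)$ half-edges of each class $\kappa$. Give one of these vertices $y_{s,\kappa}$ further half-edges of class $\kappa$. This step is where $x_s>0$ is needed. Leave the half-edges of level $1$ dangling, and pair the other half-edges of class $\kappa$ with those of class $\bar\kappa$. This is possible because the weighting is balanced and even.

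Take a finite cover of the resulting multigraph with girth more than $2r+1$. Lift the assigned stars, the labels and the dangling half-edges to it, and call the result $\bB$.

Each marked vertex of $\bB$ has exactly one upward half-edge, and vertices of level less than $\ell$ have only marked half-edges. So the marked edges form disjoint trees rooted at the vertices of level $1$, and these trees can be left only at level $\ell$. Consequently:
\begin{enumerate}[label=(P4)]
\item\label{P4} In $\bB$, a vertex of level $1$ is at distance at least $\ell$ from every unmarked vertex, and at least $2\ell-1$ from every other vertex of level $1$.
\end{enumerate}

\subsection{From $\bM$ and $\bB$ to $\bA$: Merging}

Let $\bM=\bM_n$, with $n$ so large that the following hold.
\begin{itemize}
\item $\bM$ has no cycle of length at most $2r+1$, and it satisfies the same basic sentences as $\bL_1$.
\item The vertices of $C$ have the same types in $\bM$ as in $\bL_1$.
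\item Every tuple of at most $r$ vertices of $\bM$ has a counterpart in $\bL_1$ with the same types. Distances within the tuple and to the vertices of $C$, capped at $r+1$, are also the same.
\end{itemize}
Form $\bA$ from $\bM$ and $m$ disjoint copies of $\bB$ by attaching every dangling half-edge with mark $(u,1,\uparrow)$ to $u$. We call the vertices of $\bM$ \emph{old} and the others \emph{new}. By \ref{P4}, $\bA$ has no cycle of length at most $2r+1$, and distances up to $r$ between old vertices are unchanged.

\begin{lemma}\label{lem:keep}
In $\bA$, every old vertex keeps its type, and every new vertex has the type determined by its assigned star.
\end{lemma}
\begin{proof}
Assign these types to the vertices. Count the neighbors of a vertex by label and assigned value of $t_r$, capping at $D$. The counts are those prescribed by its assigned type. For new vertices this holds by construction. An old vertex $u\in C$ gains only neighbors of a kind of which it has infinitely many in $\bL_1$, by \ref{P2}, and hence at least $D$ in $\bM$. By induction on $i\le r+1$, the true value of $t_i$ is now the assigned one at every vertex.
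\end{proof}

\begin{lemma}\label{lem:basic}
$\bA$ and $\bL_1$ satisfy the same basic sentences.
\end{lemma}
\begin{proof}
A basic sentence true in $\bL_1$ has witnesses in $\bM$. They remain witnesses in $\bA$ by Lemmas~\ref{lem:types} and~\ref{lem:keep}.

Conversely, take witnesses in $\bA$, pairwise at distance more than $d$. If one of them has a free type, the sentence holds in $\bL_1$. Otherwise all new witnesses are marked, by \ref{P1}. Replace the old witnesses by a counterpart in $\bL_1$. Replace each new witness, of level $i$ with base $u$, by a vertex with the same star in a branch at $u$ that contains no other chosen vertex. This is possible by \ref{P2}.

A path from such a vertex to another chosen vertex passes through $u$ after $i$ steps. If the other vertex also replaces a new witness, the path passes through its base as well. A path of length at most $d$ would thus give a walk of the same length between the corresponding witnesses in $\bA$. So the chosen vertices are witnesses in $\bL_1$.
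\end{proof}

Let $m\to\infty$. The distribution of types in $\bA$ is within $2\epsilon+o(1)$ of that in $\bL_1$ in total variation. By \ref{P4}, the ball of radius $r$ around an unmarked new vertex stays in its own copy of $\bB$. So two random vertices of $\bA$ are within distance $r$ with probability at most $\epsilon+o(1)$. In $\bL_1$ this probability is less than $\epsilon$. Fact~\ref{f:gaifman} and Lemmas~\ref{lem:types} and~\ref{lem:basic} give
\[
|\langle\phi_1,\bA\rangle-\langle\phi_1,\bL_1\rangle|\le 2p\epsilon+p(p-1)\epsilon+o(1).
\]
For large $m$, the structure $\bA^+$ is the required approximation. This proves Theorem~\ref{thm:acyclic}.

\section{Approximation in Classes of Bounded Tree-Width}

In this section we prove Theorem~\ref{thm:tw}. Let $k$ bound the tree-width in $\cC$. Under each of the three conditions, $\bL$ has the finite model property in $\cC$, so its tree-width is at most $k$. The implication \eqref{c1}$\Rightarrow$\eqref{c2} is trivial.

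\subsection{Cutting a finite graph}

\begin{lemma}\label{lem:cut}
Let $G$ be a finite graph of tree-width at most $k$, let $Z\subseteq V(G)$ and $N\ge1$, and put $a=|Z|+|G|/N$. There are a set $Y\supseteq Z$ with $|Y|\le(2k+2)a$ and a partition of $V(G)\setminus Y$ into at most $4a+1$ parts $P$, each satisfying
\[
|P|<N,\qquad \partial P\subseteq Y,\qquad |\partial P|\le2k+2.
\]
\end{lemma}
\begin{proof}
Take a rooted tree-decomposition of width at most $k$ in which each node has at most two children. Assign each vertex to the highest node whose bag contains it. Repeatedly select a deepest node whose remaining subtree has at least $N$ assigned vertices, and discard that subtree. This selects at most $|G|/N$ nodes. Select also the nodes to which the vertices of $Z$ are assigned, and close the selection under least common ancestors. At most $2a$ nodes are now selected.

Deleting them from the original tree leaves at most $4a+1$ subtrees. Each has fewer than $N$ assigned vertices and is adjacent to at most two selected nodes. Let $Y$ be the union of the selected bags, and group the other vertices according to their subtree.
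\end{proof}

\subsection{Limits are thin}

With Lemma~\ref{lem:nec}, the next lemma proves \eqref{c2}$\Rightarrow$\eqref{c3}.

\begin{lemma}\label{lem:thin}
A local limit $\bL$ of finite structures $\bA_n$ of tree-width at most $k$ is thin.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:cut} to $\bA_n$ with $Z=\emptyset$. The set $Y$ has density at most $(2k+2)/N$, and the vertices outside it have degree less than $N+2k+2$. Letting $n\to\infty$ and then $N\to\infty$ shows that hubs form a null set.

Fix $d$ and $j$. Let $B(x)$ consist of $x$ and the vertices joined to $x$ by a path of length at most $j$ whose vertices all have degree at most $d$. The proportion of $x\in A_n$ for which $B(x)$ meets $Y$ is $O(1/N)$. For every other $x$, the component $U$ of $x$ in $\bA_n-Y$ is a connected set with $B(x)\subseteq U$, $|U|<N$ and $|\partial U|\le2k+2$. The existence of such a set is a local property.

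Hence, for almost every $x\in L$ and all $d,j$, some finite connected $U\supseteq B(x)$ has $|\partial U|\le2k+2$. Such a set contains no hub, so $U\subseteq K_x$. Every finite subset of $K_x$ lies in some $B(x)$. This gives \ref{T2} if $K_x$ is infinite, and $|\partial K_x|\le2k+2$ if it is finite.

Finite components of $\bL$ with finitely many copies cover a countable set, which is null. To treat the other finite clusters, fix $s$ and $m$. Let $\theta_N(x)$ be the local formula stating that $x$ lies in a connected set $K$ with the following properties: $|K|\le s$, $1\le|\partial K|\le2k+2$, all vertices of $\partial K$ have degree at least $N+2k+2$, and $K$ has fewer than $m$ copies.

In $\bA_n$ such a set has $\partial K\subseteq Y$. Its vertices have degree at most $s+2k+2$, so the sets $K$ that meet $Y$ cover $O(|Y|)$ vertices. Any other $K$ lies in a part $P$ and has $\partial K\subseteq\partial P$. There are boundedly many isomorphism types over subsets of $\partial P$, so each part contains $O(1)$ such sets. The constants do not depend on $N$. Thus $\langle\theta_N,\bL\rangle=O(1/N)$.

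A vertex whose cluster is finite, has between $1$ and $2k+2$ neighbors and has finitely many copies satisfies every $\theta_N$, for suitable $s$ and $m$. So these vertices form a null set.
\end{proof}

\subsection{From clusters to pieces}

A random rooted locally finite marked graph is \emph{unimodular} if, for every non-negative isomorphism-invariant Borel rule of sending mass between vertices, the expected masses sent and received by the root are equal. It suffices to check this for rules that send mass between neighbors \cite[Proposition~2.2]{AL}. Unimodularity is preserved when independent uniform random numbers are attached to the vertices.

\begin{lemma}\label{lem:unimod}
Let $\bL$ satisfy the FMTP, and let its hubs form a null set. Mark the edges by their labels and the vertices by their complete types over a fixed finite set of parameters. For $x$ sampled from $\nu$, the rooted cluster $(K_x,x)$ is unimodular.
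\end{lemma}
\begin{proof}
Consider the directed edges whose ends both have degree at most $d$. On this set, $R\mapsto\int d_R^+\dn$ and $R\mapsto\int d_R^-\dn$ are finite measures. They agree on definable sets, by \eqref{eq:fmtp} for $R$ and for its reverse. So they agree on the $\sigma$-algebra generated by the definable sets. The isomorphism type of $(K_x,x,y)$ is measurable for this $\sigma$-algebra, because each of its balls is obtained, for all large $d'$, by using only the vertices of degree at most $d'$. Now let $d\to\infty$.
\end{proof}

From now on assume \eqref{c3}. The random constructions below depend only on the graph of a cluster and on independent random numbers at its vertices, which also serve to break ties. They are measurable, since the clusters are the components of a locally finite Borel graph.

\begin{lemma}\label{lem:pieces}
Let $0<\delta<1/2$. For all large $N$ there is a random partition of the clusters into finite \emph{pieces} such that, with probability at least $1-11\delta$, the piece $P(x)$ of a random vertex $x$ satisfies one of the following:
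\begin{enumerate}[(a)]
\item $P(x)=K_x$ and $|K_x|\le N$;
\item $K_x$ is infinite, $\delta N\le|P(x)|\le N$, and $|\partial P(x)\cap K_x|\le2k+2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each finite cluster is a piece. For an infinite cluster $K$, let $w(K)$ be the least integer such that every finite subset of $K$ lies in a finite connected subset with at most $w(K)$ neighbors in $K$. By \ref{T2} it is almost surely finite.

Declare each vertex a \emph{center} independently with probability $\alpha$. For each center $v$, choose a smallest connected set $U_v\subseteq K$ that contains the ball of radius $j$ around $v$ in $K$ and has at most $w(K)$ neighbors in $K$. Let $Z$ be the union of the sets $\partial U_v\cap K$. By unimodularity, for all $w_0$ and $d$, the probability that $x$ is in $Z$ or adjacent to $Z$ is at most
\[
\Pr\bigl(w(K_x)>w_0\bigr)+\Pr\bigl(\text{$x$ or a neighbor in $K_x$ has degree}>d\bigr)+(d+1)w_0\alpha.
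\]
If $x\notin Z$ and a center $v$ is within distance $j$ of $x$ in $K$, then the component of $x$ in $K-Z$ lies in $U_v$. In an infinite cluster, such a center is absent with probability at most $(1-\alpha)^j$.

Choose $w_0$ and $d$ large, then $\alpha$ small, then $j$ large. Except with probability $1/N$, a vertex $x$ with infinite cluster then lies in a finite component of $K_x-Z$ and has no neighbor in $Z$.

For each finite component $Q$ of $K-Z$, let $Z_Q\ne\emptyset$ be the set of its vertices with a neighbor in $Z$. Apply Lemma~\ref{lem:cut} to $Q$ and $Z_Q$. The parts of size at least $\delta N$ become pieces. They avoid $Z_Q$, so they satisfy (b). All remaining vertices of $K$ become singleton pieces.

At most $(2k+2+5\delta N)(|Z_Q|+|Q|/N)$ vertices of $Q$ are lost in this way. By unimodularity, the probability that neither (a) nor (b) holds is therefore at most
\[
\Pr(N<|K_x|<\infty)+\frac1N+(2k+2+5\delta N)\,\frac2N.
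\]
This tends to $10\delta$ as $N\to\infty$.
\end{proof}

\subsection{From pieces to a finite set with bounded boundary}

\begin{lemma}\label{lem:sample}
Let $\Phi$ be a finite set of formulas in $x_1,\dots,x_p$, with $p\ge1$, and let $\epsilon>0$. There is an integer $b$ such that $\bL$ has arbitrarily large finite subsets $U$ with $|\partial U|\le b$ and
\[
\left|\frac{|\phi(\bL)\cap U^p|}{|U|^p}-\langle\phi,\bL\rangle\right|<\epsilon\qquad(\phi\in\Phi).
\]
\end{lemma}
\begin{proof}
We may assume that $\Phi$ contains a tautology. Let $\delta$ be small in terms of $p$ and $\epsilon$. Both \ref{T1} and \ref{T2} imply that $\partial K_x$ is finite. Choose $b_0$ with $\Pr(|\partial K_x|>b_0)<\delta$, and let $N$ be large.

A \emph{trial} consists of a random vertex $x$ and its piece $P(x)$ in a random partition from Lemma~\ref{lem:pieces}. It is \emph{good} if (a) or (b) holds and $|\partial K_x|\le b_0$. This has probability at least $1-12\delta$.

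Let $x'$ be uniform in $P(x)$. By Lemma~\ref{lem:unimod}, we have $\Pr(x'\in W)=\nu(W)$ for every set $W$ definable with parameters. Take $p$ independent trials, and replace $x_1,\dots,x_p$ by $x_1',\dots,x_p'$ one at a time, treating the other entries as parameters. This gives
\begin{equation}\label{eq:resample}
\Pr\bigl(\bL\models\phi(x_1',\dots,x_p')\bigr)=\langle\phi,\bL\rangle.
\end{equation}

Now take $m$ independent trials, with pieces $P_1,\dots,P_m$. Clusters are countable, so almost surely the $m$ clusters are distinct. For a good trial of kind (b) put $P_i^+=P_i$. For one of kind (a), let $P_i^+$ be the union of $\lfloor N/|P_i|\rfloor$ copies of $P_i$. By \ref{T1}, all these copies can be chosen distinct from each other and from the sampled clusters. In both cases
\[
\delta N\le|P_i^+|\le N,\qquad|\partial P_i^+|\le2k+2+b_0.
\]

Reject the bad trials, and accept each good trial independently with probability $\delta N/|P_i^+|$. Let $U$ be the union of the accepted sets $P_i^+$. Put $\xi_i=|P_i^+|/(\delta N)$ for an accepted trial and $\xi_i=0$ otherwise. Then $0\le\xi_i\le1/\delta$, and the conditional mean of $\xi_i$ given a good trial is $1$.

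Exchanging a finite cluster with a copy is an automorphism of $\bL$. So, for distinct accepted indices, the proportion of tuples satisfying $\phi$ in $P_{i_1}^+\times\dots\times P_{i_p}^+$ equals the proportion $f_\phi(P_{i_1},\dots,P_{i_p})$ in $P_{i_1}\times\dots\times P_{i_p}$. Therefore
\[
\frac{|\phi(\bL)\cap U^p|}{(\delta Nm)^p}=\frac1{m^p}\sum_{i_1,\dots,i_p\text{ distinct}}\xi_{i_1}\cdots\xi_{i_p}\,f_\phi(P_{i_1},\dots,P_{i_p})+O(1/m).
\]
By \eqref{eq:resample}, each summand has mean within $12p\delta$ of $\langle\phi,\bL\rangle$. Summands with disjoint index sets are independent, so the normalized sum has variance $O(1/m)$. The implied constants depend only on $p$ and $\delta$.

By Chebyshev's inequality, for some $m$ \emph{independent of $N$} there is an outcome in which the left side is within $13p\delta$ of $\langle\phi,\bL\rangle$ for all $\phi\in\Phi$. Dividing by the estimate for the tautology gives the required inequality. The set $U$ is non-empty, so $|U|\ge\delta N$. Finally, $|\partial U|\le m(2k+2+b_0)$, and this bound does not depend on $N$.
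\end{proof}

\subsection{From finite sets to structures in $\cC$: Replacement}

\begin{lemma}\label{lem:replace}
Let $q$ be an integer, and let $U_1,U_2,\dots$ be finite subsets of $L$ with $|\partial U_j|$ bounded. Along a subsequence there are structures $\bM_j\in\cC$ containing $U_j$, with $|M_j\setminus U_j|$ bounded, in which every tuple from $U_j$ satisfies the same formulas of quantifier rank at most $q$ as in $\bL$.
\end{lemma}
\begin{proof}
Enumerate $\partial U_j$ as a tuple $\bar b_j$. Let $\mathbf I_j$ and $\mathbf O_j$ be the structures induced on $U_j\cup\partial U_j$ and on $L\setminus U_j$, with $\bar b_j$ named. Let $q'$ be the rank of a sentence defining $\cC$. Pass to a subsequence, indexed again from $1$, on which the following are constant: the length of $\bar b_j$, the monadic second-order theory of rank $q'$ of $\mathbf I_j$, and the first-order theory of rank $q$ of $\mathbf O_j$.

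One first-order sentence states that a structure is obtained by gluing $\mathbf I_1$, along $\bar b_1$, to a structure with the same theory of rank $q$ as $\mathbf O_1$. This sentence holds in $\bL$. So some member of $\cC$ is obtained by gluing $\mathbf I_1$ to such a finite structure $\mathbf O$.

Let $\bM_j$ be obtained by gluing $\mathbf I_j$ to $\mathbf O$. By Fact~\ref{f:comp} for monadic second-order logic, $\bM_j\in\cC$. Since $\mathbf O$ and $\mathbf O_j$ have the same theory of rank $q$, its first-order version gives the assertion on tuples.
\end{proof}

Apply Lemma~\ref{lem:replace} to sets from Lemma~\ref{lem:sample} whose sizes tend to infinity, with $q$ bounding the ranks in $\Phi$. As $|U_j|/|M_j|\to1$, we get $|\langle\phi,\bM_j\rangle-\langle\phi,\bL\rangle|<2\epsilon$ for all $\phi\in\Phi$ and all large $j$. This proves \eqref{c3}$\Rightarrow$\eqref{c1} and completes the proof of Theorem~\ref{thm:tw}.

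\subsection{Mappings}

\begin{proof}[Proof of Corollary~\ref{cor:maps}]
Mappings have tree-width at most $2$. It suffices to show that an atomless mapping modeling satisfying the FMTP is thin.

Apply \eqref{eq:fmtp} to the pairs $(f(v),v)$ with $f(v)\ne v$. The mean number of preimages is finite, so hubs form a null set. Let $\eta_d\to0$ be the measure of the set of vertices of degree at least $d$. Restricting to $v$ of degree at least $d$ shows that the images of such vertices, fixed points aside, have measure at most $\eta_d$. By Lemma~\ref{lem:unimod}, almost surely no vertex of $K_x$ has a hub as a preimage.

A cluster contains at most one cycle of $f$, and at most one vertex mapped outside the cluster. By unimodularity, an infinite cluster almost surely has no distinguished finite non-empty subset. So it is a tree with empty boundary. Its vertices with infinitely many iterated preimages form a set closed under $f$, in which every vertex has a preimage. By unimodularity every such vertex has exactly one preimage in this set, so the set is empty or a two-way infinite path. The cluster is therefore a tree with one or two ends, and \ref{T2} holds.

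Finite clusters with empty boundary and finitely many copies cover a countable set. Almost every other finite cluster $K$ has $\partial K=\{f(v)\}$ for a unique $v\in K$. Fix the isomorphism type of $K$ over $f(v)$, and a finite number $j$ of copies. Consider the pairs $(v,f(v))$ for which the component of $v$ in $\bL-f(v)$ has this type and exactly $j$ copies, and $f(v)$ has degree at least $d$. They form a definable set with in-degrees at most $j$. By \eqref{eq:fmtp}, their tails have measure at most $j\eta_d$. Letting $d\to\infty$ and using unimodularity once more gives \ref{T1}.
\end{proof}

\section{Two Modelings Without Approximations}

In this section we prove Theorem~\ref{thm:neg} and Corollary~\ref{cor:minor}.

\subsection{Tree-width two}

Let $\mathbf T_n$ be the complete binary tree of height $n$, with a relation $E$ from parents to children and a relation $G$ from grandparents to grandchildren. It has tree-width $2$ for $n\ge2$. Let $I$ be its set of internal nodes.

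Take a finite cover of girth more than $2n$ of the complete bipartite graph with sides $[n]$ and $I$. For every vertex $b$ above $[n]$ take a copy of $\mathbf T_n$, and identify its node $t\in I$ with the neighbor of $b$ above $t$. Call the result $\bA_n$. Each internal vertex lies in $n$ copies, each leaf lies in one, and every cycle of length at most $n$ lies in a single copy. Let $\bL_0$ be a countable structure to which a subsequence of $(\bA_n)$ converges elementarily.

Let $\mathbf T_\infty$ be defined like $\mathbf T_n$, from the tree in which every node has one parent and two children. Let $\Gamma$ be the connected structure whose blocks are copies of $\mathbf T_\infty$, with every vertex in countably infinitely many blocks. Let $\bL$ be the disjoint union of $\bL_0$ and of copies of $\Gamma$ indexed by $[0,1]$. Fix $o\in\Gamma$, and let $\nu$ be Lebesgue measure on $\{o\}\times[0,1]$.

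A definable relation is invariant under all permutations of the copies that contain no parameter. It is therefore a countable union of sets described by equalities and inequalities between indices, and so it is Borel. Thus $\bL$ is an atomless modeling.

For large $n$, a ball of fixed radius around a vertex of $\bA_n$ of height between $n/3$ and $2n/3$ is like a ball of $\Gamma$, with $n$ blocks at each vertex instead of infinitely many. The two balls satisfy the same formulas of any fixed rank. By Fact~\ref{f:gaifman}, $\bL\equiv\bL_0$. Hence $\bL$ has the finite model property. Each block of a finite subgraph of $\bL$ embeds in some $\mathbf T_n$, so $\bL$ has tree-width $2$.

Let $R\subseteq L^2$ be definable with bounded in-degrees, and let $x$ lie in a copy of $\Gamma$ without parameters. For $y\ne x$, the automorphisms fixing $y$ and the parameters move $x$ to infinitely many vertices: permute the copies of $\Gamma$, or the blocks at $y$. So $(x,y)\notin R$. It follows that $d_R^+(x)\le d_R^-(x)$ almost everywhere, which gives \eqref{eq:fmtp}.

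Call a vertex without an $E$-out-neighbor a \emph{leaf}. Say that an $E$-edge $(v,w)$ \emph{follows} an $E$-edge $(u,v)$ if $G(u,w)$ holds. For $n\ge3$ the structures $\bA_n$, and hence $\bL$, satisfy the following sentence:
\begin{quote}
every leaf has exactly one $E$-in-neighbor; every $E$-edge whose head is not a leaf is followed by exactly two edges; every $E$-edge follows at most one edge.
\end{quote}
Suppose that a finite model of this sentence has $\lambda$ leaves and $e$ edges of $E$ whose head is not a leaf. Then $2e\le e+\lambda$. So the vertices with both an $E$-in-neighbor and an $E$-out-neighbor number at most $e\le\lambda$, which is at most half of all vertices. In $\bL$ such vertices have measure $1$. This proves Theorem~\ref{thm:neg}(a).

\subsection{Planar structures}

By Berger's theorem \cite{Berger}, some finite set of Wang tiles admits a tiling of $\mathbb Z^2$ but no periodic tiling. Let $\Omega$ be a minimal non-empty closed shift-invariant set of tilings. Let $\mu$ be a shift-invariant probability measure on $\Omega$, and fix $\omega\in\Omega$.

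Let $\bA_n$ be the grid $[n]^2$ with the partial maps $g(i,j)=(i+1,j)$ and $d(i,j)=(i,j-1)$. The cells with $j>i$ are \emph{tiled} as in $\omega$. Those with $j=i$ are \emph{diagonal}, and the others are \emph{blank}. Let $\bL_0$ be a countable structure to which a subsequence of $(\bA_n)$ converges elementarily.

Let $\bL$ be the disjoint union of $\bL_0$ and $\Omega\times\mathbb R/\mathbb Z$. On the second part, the measure is the product of $\mu$ and Lebesgue measure, and each point carries the tile at its origin. The maps $g$ and $d$ act there by the corresponding shifts and by rotations through $\sqrt2$ and $\sqrt3$. The components of this part are tiled copies of $\mathbb Z^2$.

The structure $\bL$ is Borel and has maximum degree $4$, so it is a modeling by Fact~\ref{f:gaifman}. By minimality, every finite pattern of $\Omega$ occurs in every large square of $\omega$. Hence $\bL\equiv\bL_0$, and $\bL$ is an elementary limit of planar structures. It is also the local limit of disjoint unions of large tiled squares, whose tilings are taken in proportions approximating $\mu$.

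The following statements hold in every $\bA_n$, and so in $\bL$:
\begin{enumerate}[(1)]
\item $g$ and $d$ are partial injections, every vertex is of exactly one of the three kinds, and adjacent tiles match;
\item if $gx$ and $dx$ exist, then $dgx$ and $gdx$ exist and are equal;
\item if $x$ is tiled, then $gx$ and $dx$ exist, and they are both tiled or both diagonal;
\item if $x$ is not tiled, then $gx$ and $dx$ are blank whenever they exist.
\end{enumerate}
Consider a finite model of these statements. Let $a(x)$ be the least $a$ such that $g^ax$ is not tiled, or $\infty$ if there is none. By (2) and (3), $a(dx)=a(x)-1$ for tiled $x$. The set on which $a=\infty$ is permuted by the commuting maps $g$ and $d$. If it were non-empty it would give a periodic tiling, so it is empty.

Let $x$ be tiled and $a=a(x)$. Both $g^ax$ and $d^ax$ exist, so $d^ag^ax$ exists by (2). The vertex $g^ax$ is diagonal, and $d^ig^ax$ is blank for $1\le i\le a$. Thus $d^ag^ax$ determines $a$, and then $x$. We have injected the tiled vertices into the blank ones, so at most half of the vertices are tiled. In $\bL$ almost every vertex is tiled. This proves Theorem~\ref{thm:neg}(b).

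\begin{proof}[Proof of Corollary~\ref{cor:minor}]
A minor-closed class is described by finitely many excluded minors \cite{RS20}, so it is MSO-definable. If its tree-width is bounded, Theorem~\ref{thm:tw} applies. Otherwise it contains all planar graphs \cite{RS5}, and Theorem~\ref{thm:neg}(b) applies.
\end{proof}

\section{Concluding Remarks}

Theorems~\ref{thm:acyclic} and~\ref{thm:tw} leave one case open: the approximation by \emph{arbitrary} finite structures of modelings of finite tree-width that are neither acyclic nor thin. The proof of \eqref{c3}$\Rightarrow$\eqref{c1} uses only the tree-width of $\bL$, and not that of $\cC$. So thin modelings of finite tree-width are covered, by taking for $\cC$ the class of all finite structures.

Theorem~\ref{thm:neg}(a) shows that the remaining case needs new necessary conditions. The obstruction found there comes from counting edges and cancelling the term $e$, which has no finite normalized value in the limit. It is natural to require all inequalities between measures of definable sets that follow in this way from definable injections between sets of tuples. We do not know whether these inequalities, together with the finite model property, are sufficient for atomless modelings of finite tree-width.

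\end{document}
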